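\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[An elementary solution to the Cousin problem]{An elementary solution to the first Cousin problem for vector-valued quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D60, 46E10, 46E40. Secondary 42A10, 46A63.}
\keywords{Cousin problem; Vector-valued quasianalytic functions; Localized trigonometric kernels}

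\begin{abstract}
We give a short direct proof of the theorem of Debrouwere and Vindas on the first Cousin problem for vector-valued quasianalytic functions. A single series yields the solution for both Beurling and Roumieu classes and for all the target spaces they considered.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{M}=\{\Omega_i : i\in I\}$ be an open covering of an open set $\Omega\subseteq\R^d$. The first Cousin problem for a class of functions asks whether functions $\varphi_{i,j}$ of the class on $\Omega_i\cap\Omega_j$ with
\begin{equation}\label{cocycle}
\varphi_{i,j}+\varphi_{j,k}+\varphi_{k,i}=0 \qquad \mbox{on } \Omega_i\cap\Omega_j\cap\Omega_k, \quad i,j,k\in I,
\end{equation}
can always be written as $\varphi_{i,j}=\varphi_j-\varphi_i$, with $\varphi_i$ of the same class on $\Omega_i$. Partitions of unity settle the question for non-quasianalytic classes, and the theory of Stein manifolds does so for real analytic functions. A general quasianalytic class offers neither cut-off functions nor holomorphic extensions. Debrouwere and Vindas \cite[Sect.\ 6]{DV} nevertheless solved the problem for scalar-valued quasianalytic functions, a result that Petzsche \cite{Petzsche} had announced. They also solved it for functions with values in a locally convex space $F$ in three situations:
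\begin{itemize}
\item[$(i)$] the class is of Beurling type and $F$ is a Fr\'echet space;
\item[$(ii)$] the class is of Roumieu type and $F$ is a $(DFS)$-space whose dual satisfies $(\underline{DN})$;
\item[$(iii)$] the class is the real analytic one and $F$ is a $(PLS)$-space with the dual interpolation estimate for small theta.
\end{itemize}
Case $(ii)$ is used in the non-linear theory of infrahyperfunctions \cite{DVV}.

The proof in \cite{DV} works by duality. It rests on H\"ormander's support theorem for quasianalytic functionals \cite{Hormander85}, Martineau's results on the topology of the space of real analytic functions, and the $\operatorname{Proj}^1$-functor. The vector-valued case further requires a structure theorem for quasianalytic functionals, an interpolation estimate of Bonet and Doma\'nski \cite{BD}, and Doma\'nski's theorems on $\varepsilon$-products \cite{Domanski}. Some of these ingredients have since been revisited. A simpler approach to the support theorem, for weight sequences subject to an additional regularity condition, is given in \cite{DV2}, and the interpolation estimate is extended in \cite{Debrouwere} to quasianalytic classes defined by weight functions. We are not aware of another proof of the theorem itself.

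The purpose of this article is to give a proof that needs none of these tools. We first solve the problem by smooth functions $f_i$, using a partition of unity $(\chi_k)$. We then put $\varphi_i=f_i-g$, where
\begin{equation}\label{formula}
g=\sum_{n=1}^\infty\sum_{k=1}^n (G_n\ast\chi_k)\,\Delta_n v_k .
\end{equation}
Here $G_n$ is a Gaussian, $v_k$ is a periodic function which near $\supp\chi_k$ equals one of the $f_i$ up to a real analytic function, and $\Delta_nv_k$ is a part of $v_k$ with frequencies of size $n$. The entire functions $G_n\ast\chi_k$ act as a partition of unity up to errors $O(e^{-cn})$. At frequency $n$ such errors are real analytic, hence harmless. The verification uses only Fourier series, Cauchy's inequalities, and, for the target spaces, the Hahn--Banach theorem and compactness. It also gives more than $(i)$--$(iii)$: each of the three kinds of target space is allowed for every class, of either type.

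The article is organized as follows. Section \ref{sect-lcs} isolates the one property of $F$ that we use and verifies it for the spaces above. Section \ref{sect-classes} introduces the function spaces and gives a criterion for a series of entire functions to belong to them. The operators $\Delta_n$ are studied in Section \ref{sect-fourier}, and the main theorem is proved in Section \ref{sect-Cousin}.

Several devices below are borrowed, although we prove what we need about them. Gaussian regularization of a partition of unity goes back to Whitney \cite{Whitney}. Cut-offs that vary with the frequency appear in Andersson's work \cite{Andersson} and in H\"ormander's proof of the support theorem, and the functions $\psi_p$ in Lemma \ref{local} are Ehrenpreis' cut-offs (see \cite[Sects.\ 1.4 and 8.4]{Hormander}). Kernels localized in the same way as our $K_n$ were used by Mhaskar and Prestin \cite{MP} to approximate piecewise analytic functions, and Lemma \ref{sum} is an inverse theorem of Bernstein type. Related decompositions modulo analytic functions were obtained with $L^2$-methods by Bengel and Schapira \cite{BS}; see \cite{Eida} for ultradifferentiable functions. Finally, splitting bounded sets as in Section \ref{sect-lcs} is the standard way of exploiting Vogt's invariants (cf.\ \cite{BDV,MV}), and the proof of Proposition \ref{targets}$(iii)$ is a quantitative version of arguments from \cite{Wengenroth96} and \cite[Sect.\ 3.2]{Wengenroth}.

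\section{A decomposition property for locally convex spaces}\label{sect-lcs}

All locally convex spaces (l.c.s.) are Hausdorff. We say that a l.c.s.\ $F$ has \emph{property} $(P)$ if there are subsets $V_1\supseteq V_2\supseteq\cdots$ of $F$ such that:
\begin{itemize}
\item[$(P.1)$] every continuous seminorm on $F$ is bounded on some $V_k$;
\item[$(P.2)$] for every $k$ and every bounded set $B\subseteq F$ there are a bounded set $D\subseteq F$ and $\delta>0$ such that $B\subseteq rV_k+r^{-\delta}D$ for all $r\geq1$.
\end{itemize}

Let us recall the hypotheses of \cite{DV}. By a \emph{disc} we mean a compact absolutely convex set. For a bounded set $B$ and a continuous linear functional $x'$ we put $\|x'\|^*_B=\sup_{x\in B}|\langle x',x\rangle|$. A $(DFS)$-space is an inductive limit of a sequence of Banach spaces with compact injective linking mappings. It is complete, and each of its bounded sets lies in a disc and is bounded in one of the steps \cite[Chap.\ 25]{MV}. The strong dual of a $(DFS)$-space $F$ satisfies $(\underline{DN})$ if there is a disc $A\subseteq F$ such that for every disc $B$ there are a disc $D$ and $\theta\in(0,1)$ with
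\begin{equation}\label{interpolation}
\|x'\|^*_B\leq(\|x'\|^*_A)^{\theta}(\|x'\|^*_D)^{1-\theta},\qquad x'\in F'.
\end{equation}
(The usual constant has been absorbed in $D$.)

A $(PLS)$-space is a projective limit $F=\varprojlim F_n$ of a sequence of $(DFS)$-spaces $F_n=\varinjlim_N F_{n,N}$; it is therefore complete. It has the \emph{dual interpolation estimate for small theta} if
\begin{gather*}
\forall n\ \exists m\geq n\ \forall k\geq m\ \exists N\ \forall M\geq N\ \exists\theta_0\in(0,1)\ \forall\theta\in(0,\theta_0)\ \exists K\geq M\ \exists C>0:\\
\|x'\|^*_{m,M}\leq C(\|x'\|^*_{n,N})^{\theta}(\|x'\|^*_{k,K})^{1-\theta},\qquad x'\in F_n',
\end{gather*}
where $\|x'\|^*_{m,M}$ is the supremum of $|x'|$ on the image in $F_n$ of the unit ball of $F_{m,M}$.

\begin{proposition}\label{targets}
The following spaces have property $(P)$:
\begin{itemize}
\item[$(i)$] Fr\'echet spaces;
\item[$(ii)$] $(DFS)$-spaces whose strong dual satisfies $(\underline{DN})$;
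\item[$(iii)$] $(PLS)$-spaces with the dual interpolation estimate for small theta.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$: Let $(V_k)$ be a decreasing basis of absolutely convex neighborhoods of $0$. If $B\subseteq r_0V_k$ with $r_0\geq 1$, take $\delta=1$ and $D=\bigcup_{0\leq r\leq r_0}rB$.

$(ii)$: For $\delta=\theta/(1-\theta)$ and $r>0$, the right-hand side of \eqref{interpolation} is at most $r\|x'\|^*_A+r^{-\delta}\|x'\|^*_D$. This is the supremum of $|x'|$ on the disc $rA+r^{-\delta}D$. By the Hahn--Banach theorem, \eqref{interpolation} thus implies
\begin{equation}\label{inclusion}
B\subseteq rA+r^{-\delta}D,\qquad r\geq1,
\end{equation}
and we may take $V_k=A$ for all $k$.

$(iii)$: We say that a relation holds \emph{in} $F_n$ if it holds once all sets and vectors in it have been mapped into $F_n$. Call a disc $A\subseteq F_n$ \emph{good} if for every disc $B\subseteq F_{n+1}$ there are a disc $D\subseteq F_{n+2}$ and $\delta>0$ such that \eqref{inclusion} holds in $F_n$. Rescaling $B$ shows that positive multiples of good discs are good. After passing to a subsequence of the spectrum, we may take $m=n+1$ and $k=n+2$ in the interpolation estimate. The argument for $(ii)$ then shows that every $F_n$ contains a good disc.

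STEP 1: \emph{There are good discs $A_n\subseteq F_n$ with $A_{n+1}\subseteq A_n$ in $F_n$.} Suppose $A_n$ has been chosen, and let $A\subseteq F_{n+1}$ be any good disc. Pick a disc $D_0\subseteq F_{n+2}$ and $\delta>0$ with $A\subseteq tA_n+t^{-\delta}D_0$ in $F_n$ for $t\geq1$. Let $A_{n+1}$ be the disc of all elements of $A+D_0\subseteq F_{n+1}$ whose image lies in $A_n$. If $x\in A$, $y\in D_0$, and $x-t^{-\delta}y\in tA_n$ in $F_n$, then $t^{-1}(x-t^{-\delta}y)\in A_{n+1}$. Hence $A\subseteq tA_{n+1}+t^{-\delta}D_0$ in $F_{n+1}$.

To see that $A_{n+1}$ is good, let $B\subseteq F_{n+2}$ be a disc; we may assume that $B\supseteq D_0$. As $A$ is good, there are a disc $D\subseteq F_{n+3}$ and $\gamma>0$ such that
$$
B\subseteq rA+r^{-\gamma}D\subseteq rtA_{n+1}+rt^{-\delta}B+r^{-\gamma}D\qquad\mbox{in }F_{n+1},\quad r,t\geq1.
$$
For $t=(2r)^{1/\delta}$ the middle term is $\frac12B$. Comparing the suprema of linear functionals on both sides, we can cancel it and obtain
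$$
B\subseteq(2r)^{1+1/\delta}A_{n+1}+2r^{-\gamma}D\qquad\mbox{in }F_{n+1},\quad r\geq1.
$$
With $r^{1+1/\delta}$ as the new parameter, this says that $2^{1+1/\delta}A_{n+1}$ is good, because $\delta$ does not depend on $B$. So $A_{n+1}$ is good.

STEP 2: \emph{For every disc $D_{n+1}\subseteq F_{n+1}$ there is a bounded set $D\subseteq F$ with $D_{n+1}\subseteq A_n+D$ in $F_n$.} Since $2^{-j}A_{j-1}$ is good, we can successively choose discs $D_{j+1}\subseteq F_{j+1}$, $j>n$, with $D_j\subseteq2^{-j}A_{j-1}+D_{j+1}$ in $F_{j-1}$. Starting from any $x_{n+1}\in D_{n+1}$, pick $x_j\in D_j$ with $x_j-x_{j+1}\in2^{-j}A_{j-1}$ in $F_{j-1}$. By Step 1, $x_j-x_{j+1}\in2^{-j}A_l$ in $F_l$ whenever $j>l\geq n$. Thus $(x_j)_{j>l}$ converges in each $F_l$, and the limits define an $x\in F$ with $x_{l+1}-x\in A_l$ in $F_l$ for all $l\geq n$. The bounded set
$$
D=\{x\in F : x\in D_{l+1}+A_l\mbox{ in }F_l\mbox{ for all }l\geq n\}
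$$
is therefore as required.

STEP 3: \emph{Conclusion.} The sets $V_k=\{x\in F : x\in2A_k\mbox{ in }F_k\}$ decrease and satisfy $(P.1)$. Let $B\subseteq F$ be bounded. As $A_k$ is good, $B\subseteq rA_k+r^{-\delta}D'$ in $F_k$, $r\geq1$, for some disc $D'\subseteq F_{k+2}$ and some $\delta>0$. By Step 2, $D'\subseteq A_k+D$ in $F_k$ for a bounded set $D\subseteq F$. Hence $B\subseteq2rA_k+r^{-\delta}D$ in $F_k$, which means that $B\subseteq rV_k+r^{-\delta}D$.
\end{proof}

\section{Spaces of vector-valued quasianalytic functions}\label{sect-classes}

From now on $F$ is a complete l.c.s.\ and $q$ denotes a continuous seminorm on $F$. We write $|z|=\max_j|z_j|$ for $z\in\C^d$ and $|\alpha|$ for the length of a multi-index $\alpha$. The symbol $\ast$ stands for $(M_p)$ (Beurling case) or $\{M_p\}$ (Roumieu case). Here $(M_p)_{p\in\N}$ is a fixed positive sequence with $M_0=1$ that satisfies the conditions of Komatsu \cite{Komatsu}
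\begin{itemize}
\item[$(M.1)\:$] $M_p^2\leq M_{p-1}M_{p+1}$ for $p\geq1$,
\item[$(M.2)'$] $M_{p+1}\leq AH^{p+1}M_p$ for $p\in\N$ and some $A,H\geq1$.
\end{itemize}
Let $\Lambda$ be the set of all non-negative sequences $(b_p)_{p\in\N}$ such that $b_p=O(h^pM_p)$ for every $h>0$ in the Beurling case, and for some $h>0$ in the Roumieu case. We also assume that
\begin{equation}\label{analytic}
(p!)_{p\in\N}\in\Lambda .
\end{equation}
This is condition $(NA)$, respectively $(NE)$, of \cite{DV}. The remaining assumption made there, quasianalyticity, will not be needed. The following lemma contains all that we use about $M_p$, so the two cases never have to be separated.

\begin{lemma}\label{Lambda}
The set $\Lambda$ is closed under sums and contains $(p^p)$. If $(b_p)\in\Lambda$ and $C>0$, then $\Lambda$ also contains $(C^{p+1}b_p)$, $(b_{p+1})$, and $(\max_{j\leq p}p^{p-j}b_j)$.
\end{lemma}

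\begin{proof}
Since $p^p\leq e^pp!$, all assertions but the last follow at once from \eqref{analytic} and $(M.2)'$. By $(M.1)$ we have $M_j\leq M_p^{j/p}$ for $0\leq j\leq p$, $p\geq 1$. Hence $p^{p-j}h^jM_j\leq\max(p^p,h^pM_p)$, which gives the last one.
\end{proof}

For $\Omega\subseteq\R^d$ open, $\mathcal{E}^\ast(\Omega;F)$ is the space of all $\varphi\in C^\infty(\Omega;F)$ such that
$$
\Big(\max_{|\alpha|=p}\,\sup_{x\in K}q(\varphi^{(\alpha)}(x))\Big)_{p\in\N}\in\Lambda
$$
for every $q$ and every compact $K\subseteq\Omega$. These are the spaces of \cite[Sect.\ 5]{DV}. Their elements are said to be \emph{of class} $\ast$; by compactness, this is a local property.

We call a sequence $(f_n)_{n\geq1}$ of $F$-valued entire functions \emph{small at} $x_0\in\R^d$ if there are a neighborhood $U$ of $x_0$ in $\C^d$ and $a>0$ such that, for every $q$, there is $(b_p)\in\Lambda$ with
\begin{equation}\label{small}
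q(f_n(z))\leq b_p\,n^{-p}e^{an|\im z|},\qquad z\in U,\ n\geq1,\ p\in\N.
\end{equation}
Finite sums of such sequences are again small at $x_0$. A bound by $Ce^{-cn}e^{an|\im z|}$ with $c>0$ implies \eqref{small}, because
\begin{equation}\label{exp}
e^{-cn}\leq(p/c)^p\,n^{-p}.
\end{equation}

\begin{lemma}\label{sum}
If $(f_n)$ is small at $x_0$, then $\sum_nf_n$ converges in a real neighborhood of $x_0$ to a function of class $\ast$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\{|z-x_0|\leq2\varepsilon\}\subseteq U$. Let $x\in\R^d$, $|x-x_0|\leq\varepsilon$, and $|\alpha|=p\geq1$. We apply Cauchy's inequalities on the polydisc with center $x$ and radius $\varepsilon p/(n+p)$, where $e^{an|\im z|}\leq e^{a\varepsilon p}$. As $\alpha!\leq p^p$ and $(n+p)^p\leq2^p(n^p+p^p)$, we get
$$
q(f_n^{(\alpha)}(x))\leq\Big(\frac{e^{a\varepsilon}}{\varepsilon}\Big)^p(n+p)^p\inf_{j\in\N}b_jn^{-j}\leq\Big(\frac{2e^{a\varepsilon}}{\varepsilon}\Big)^p\,\frac{b_{p+2}+b_2\,p^p}{n^2}.
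$$
The same bound is clear for $p=0$. Now sum over $n$ and use Lemma \ref{Lambda}.
\end{proof}

\section{Fourier series of vector-valued functions}\label{sect-fourier}

Let $C^\infty(\T^d;F)$ be the space of smooth $F$-valued functions on $\R^d$ that are $2\pi$-periodic in each variable. Such a function $u$ has rapidly decreasing Fourier coefficients $\widehat u(\xi)\in F$, $\xi\in\Z^d$, and is the sum of its Fourier series. Consider the trigonometric polynomials
$$
w(z)=\prod_{j=1}^d\cos^2(z_j/2),\qquad K_n(z)=w(z)^n\sum_{|\xi|\leq2n}e^{i\xi\cdot z},\qquad n\in\N.
$$
The Fourier coefficients of $w^n$ are non-negative, add up to $w(0)^n=1$, and vanish for $|\xi|>n$. Hence $0\leq\widehat K_n\leq1$, with $\widehat K_n(\xi)=1$ for $|\xi|\leq n$ and $\widehat K_n(\xi)=0$ for $|\xi|>3n$. For $n\geq1$ and $z\in\C^d$ we set
\begin{align*}
\Delta_nu(z)&=\frac1{(2\pi)^d}\int_{|t|\leq\pi}(K_n-K_{n-1})(z-t)\,u(t)\,dt\\
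&=\sum_{n\leq|\xi|\leq3n}(\widehat K_n-\widehat K_{n-1})(\xi)\,\widehat u(\xi)e^{i\xi\cdot z}.
\end{align*}
The second expression shows that
\begin{equation}\label{expansion}
u=\widehat u(0)+\sum_{n=1}^\infty\Delta_nu\qquad\mbox{on }\R^d
\end{equation}
and that
\begin{equation}\label{band}
q(\Delta_nu(z))\leq(7n)^de^{3dn|\im z|}\max_{n\leq|\xi|\leq3n}q(\widehat u(\xi)),\qquad z\in\C^d.
\end{equation}
The expansion \eqref{expansion} reflects the regularity of $u$ locally.

\begin{lemma}\label{local}
If $u\in C^\infty(\T^d;F)$ is of class $\ast$ near $x_0$, then $(\Delta_nu)$ is small at $x_0$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$. Choose $\rho\in(0,1)$ such that $u$ is of class $\ast$ near the cube $\{|t|\leq3\rho\}$. Given $q$, let $(b_p)\in\Lambda$ bound the derivatives of $u$ of order $p$ on this cube.

Fix a smooth $\phi\geq0$ with integral $1$ and support in $\{|t|\leq\rho\}$. For $p\geq1$, convolve the characteristic function of $\{|t|\leq2\rho\}$ with $p$ copies of $p^d\phi(p\,\cdot)$. The resulting function $\psi_p$ has values in $[0,1]$, equals $1$ for $|t|\leq\rho$, and vanishes for $|t|\geq3\rho$. Placing the derivatives on different copies, we see that $|\partial_l^j\psi_p|\leq(Cp)^j$ for $j\leq p$ and $1\leq l\leq d$, with $C$ depending only on $\phi$. We extend $\psi_p$ periodically and write $u=\psi_pu+(1-\psi_p)u$.

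By Leibniz' rule,
$$
q(\partial_l^p(\psi_pu)(t))\leq b_p':=(1+C)^p\max_{j\leq p}p^{p-j}b_j ,
$$
and $(b_p')\in\Lambda$ by Lemma \ref{Lambda}. Integration by parts gives $q(\widehat{\psi_pu}(\xi))\leq b_p'|\xi|^{-p}$ for $\xi\neq0$. So, by \eqref{band},
$$
q(\Delta_n(\psi_pu)(z))\leq7^db_p'\,n^{d-p}e^{3dn|\im z|},\qquad z\in\C^d.
$$

Next, $|w|<1$ on the compact set $\{t\in\R^d:\rho\leq|t|\leq\pi\}$. There are thus $c>0$ and a complex neighborhood $U$ of $0$ such that $|w(z-t)|\leq e^{-c}$ for $z\in U$ and $t$ in this set. For such $z$ and $t$ we have $|K_n(z-t)|\leq(4n+1)^de^{-cn}e^{2dn|\im z|}$. Since $(1-\psi_p)u$ vanishes for $|t|\leq\rho$, the integral formula for $\Delta_n$ yields
$$
q(\Delta_n((1-\psi_p)u)(z))\leq C'n^de^{-cn}e^{2dn|\im z|},\qquad z\in U,
$$
with $C'$ independent of $n$ and $p$.

Adding the two estimates and using \eqref{exp}, we find $(b_p'')\in\Lambda$ such that $q(\Delta_nu(z))\leq b_p''n^{d-p}e^{3dn|\im z|}$ for $z\in U$ and $n,p\geq1$. It remains to replace $p$ by $p+d$.
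\end{proof}

Property $(P)$ enters only through the next lemma. It supplies the analogue of the convergence-producing terms in Mittag-Leffler's theorem.

\begin{lemma}\label{normalize}
Suppose that $F$ has property $(P)$ and let $u_k\in C^\infty(\T^d;F)$, $k\geq1$. There are $v_k\in C^\infty(\T^d;F)$ such that $u_k-v_k\in\mathcal{E}^\ast(\R^d;F)$ and such that, for every $q$ and every $\eta>0$, there is $C>0$ with
\begin{equation}\label{uniform}
q(\Delta_nv_k(z))\leq Ce^{\eta n}e^{3dn|\im z|},\qquad z\in\C^d,\ k,n\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Apply $(P.2)$ to $V_k$ and the bounded set $\{\widehat u_k(\xi):\xi\in\Z^d\}$, with $r=e^{|\xi|/k}$. We obtain a bounded set $D_k\subseteq F$, a number $\delta_k>0$, and vectors $y_k(\xi)\in e^{-\delta_k|\xi|}D_k$ such that $\widehat u_k(\xi)-y_k(\xi)\in e^{|\xi|/k}V_k$. Put
$$
v_k(x)=u_k(x)-\sum_{\xi\in\Z^d}y_k(\xi)e^{i\xi\cdot x}.
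$$
In each seminorm, the derivatives of order $p$ of this series are bounded by a constant times $\sum_\xi|\xi|^pe^{-\delta_k|\xi|}=O((2p/\delta_k)^p)$. Hence $u_k-v_k$ is of class $\ast$.

Given $q$ and $\eta$, choose $k_0\geq4/\eta$ such that $q$ is bounded on $V_{k_0}$. Then $q(\widehat v_k(\xi))\leq Ce^{\eta|\xi|/4}$ for all $k\geq k_0$ and all $\xi$. After enlarging $C$, this also holds for the finitely many $k<k_0$. Now \eqref{uniform} follows from \eqref{band}.
\end{proof}

\section{The Cousin problem}\label{sect-Cousin}

We come to the main theorem. It includes the scalar-valued case $F=\C$ as well as the three cases listed in the introduction.

\begin{theorem}\label{main}
Let $\ast=(M_p)$ or $\{M_p\}$, where $M_p$ satisfies $(M.1)$, $(M.2)'$, and \eqref{analytic}. Let $F$ be a complete l.c.s.\ with property $(P)$; in particular, $F$ may be any of the spaces in Proposition \ref{targets}. Then $H^1(\mathcal{M},\mathcal{E}^\ast(\cdot\,;F))=0$ for every open covering $\mathcal{M}=\{\Omega_i:i\in I\}$ of an open set $\Omega\subseteq\R^d$. That is, whenever $\varphi_{i,j}\in\mathcal{E}^\ast(\Omega_i\cap\Omega_j;F)$ satisfy \eqref{cocycle}, there are $\varphi_i\in\mathcal{E}^\ast(\Omega_i;F)$ such that
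$$
\varphi_{i,j}=\varphi_j-\varphi_i\qquad\mbox{on }\Omega_i\cap\Omega_j,\quad i,j\in I.
$$
\end{theorem}

\begin{proof}
STEP 1: \emph{A smooth solution.} Choose a locally finite smooth partition of unity $(\chi_k)_{k\geq1}$ on $\Omega$ such that $\chi_k\geq0$ and $\supp\chi_k$ is a compact subset of some $\Omega_{i(k)}$ of diameter at most $1$. We extend $\chi_k$ by zero to $\R^d$. Condition \eqref{cocycle} implies that $\varphi_{j,i}=-\varphi_{i,j}$, and then that the functions
$$
f_i=\sum_k\chi_k\,\varphi_{i(k),i}\in C^\infty(\Omega_i;F)
$$
satisfy $f_j-f_i=\varphi_{i,j}$. It therefore suffices to find $g:\Omega\to F$ such that $\varphi_i:=f_i-g$ is of class $\ast$ on $\Omega_i$ for every $i$.

Multiplying $f_{i(k)}$ by a cut-off function and periodizing, we get $u_k\in C^\infty(\T^d;F)$ with $u_k=f_{i(k)}$ near $\supp\chi_k$. Let $v_k$ be given by Lemma \ref{normalize}. As $f_{i(k)}-f_i=\varphi_{i,i(k)}$,
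\begin{equation}\label{model}
v_k-f_i\mbox{ is of class $\ast$ near every point of }\Omega_i\cap\supp\chi_k .
\end{equation}

STEP 2: \emph{Patching at each frequency.} Let $G_n(z)=(n/\pi)^{d/2}e^{-nz\cdot z}$, where $z\cdot z=\sum_jz_j^2$. We have $\int_{\R^d}G_n(z-t)\,dt=1$ for all $z\in\C^d$. Moreover, for $x,y\in\R^d$ with $|y|\leq1$, and for $\rho>0$,
\begin{equation}\label{gauss}
|G_n(x+iy)|\leq e^{dn|y|}G_n(x),\qquad\int_{|t|\geq\rho}G_n(t)\,dt\leq2^{d/2}e^{-n\rho^2/2}.
\end{equation}
Define the entire functions
$$
g_n=\sum_{k=1}^n(G_n\ast\chi_k)\,\Delta_nv_k,\qquad n\geq1.
$$
We claim that \emph{$(g_n-\Delta_nv_l)_n$ is small at $x_0$ whenever $x_0\in\supp\chi_l$.}

Let $J$ be the finite set of all $k$ with $x_0\in\supp\chi_k$. Choose $\rho\in(0,1)$ such that the cube $Q=\{t\in\R^d:|t-x_0|<2\rho\}$ lies in $\Omega$ and meets no $\supp\chi_k$ with $k\notin J$. Then $\chi=\sum_{k\in J}\chi_k$ equals $1$ on $Q$. Define $R_n$ by
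$$
g_n-\Delta_nv_l=\sum_{k\in J}(G_n\ast\chi_k)\,\Delta_n(v_k-v_l)+R_n .
$$
For $k\in J$, the function $v_k-v_l$ is of class $\ast$ near $x_0$ by \eqref{model}, so $(\Delta_n(v_k-v_l))_n$ is small at $x_0$ by Lemma \ref{local}. Since $|(G_n\ast\chi_k)(z)|\leq e^{dn|\im z|}$ for $|\im z|\leq1$, the sum over $J$ is small at $x_0$ as well.

For $n\geq\max J$ the remainder is
$$
R_n(z)=\int_{\R^d}G_n(z-t)\Big(\sum_{k\leq n,\ k\notin J}\chi_k(t)\Delta_nv_k(z)-(1-\chi(t))\Delta_nv_l(z)\Big)dt .
$$
The expression in parentheses vanishes for $t\in Q$, and its $q$-seminorm never exceeds $2\sup_kq(\Delta_nv_k(z))$. Thus \eqref{gauss} and \eqref{uniform}, with $\eta=\rho^2/4$, give
$$
q(R_n(z))\leq Ce^{-n\rho^2/4}e^{4dn|\im z|},\qquad|z-x_0|\leq\rho .
$$
Enlarging $C$ takes care of the finitely many $n<\max J$. So $(R_n)$ is small at $x_0$, and the claim follows.

STEP 3: \emph{Conclusion.} Let $x_0\in\Omega_i$ and choose $l$ with $x_0\in\supp\chi_l$. By Step 2 and Lemma \ref{sum}, $\sum_n(g_n-\Delta_nv_l)$ converges near $x_0$ to a function of class $\ast$. In view of \eqref{expansion}, the series $g=\sum_ng_n$ converges near $x_0$ and $g-v_l$ is of class $\ast$ there. By \eqref{model}, so is $f_i-g$. As $i$ and $x_0$ were arbitrary, $g$ is defined on all of $\Omega$ and has the property required in Step 1.
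\end{proof}

\begin{remark}
For $F=\C$, and more generally for a Fr\'echet space $F$, Section \ref{sect-lcs} can be skipped. Indeed, let $q_1\leq q_2\leq\cdots$ be seminorms defining the topology of $F$. In Lemma \ref{normalize} one may then obtain $v_k$ from $u_k$ by deleting the finitely many Fourier coefficients with $q_k(\widehat u_k(\xi))>1$.
\end{remark}

\end{document}
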